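\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\w}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\tilde}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qes}[thm]{Question}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title[Circle actions on products with rational surfaces]{Hamiltonian circle actions on products with rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a nontrivial finite order symplectomorphism of a closed symplectic $4$-manifold $X$ with $b_1=0$ and $b_2\ge3$, and let $M$ be any closed symplectic manifold. We prove that a Hamiltonian circle action on $M\times X$ containing $\id\times g$ descends to dimension four. It determines a Hamiltonian circle action on a rational surface with the intersection form, first Chern class and symplectic class of $X$, and this action contains an element with the fixed point data of $g$. If $X$ is a positive rational surface, the action lives on $X$ itself.

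As an application, the Chiang--Kessler involution extends to no Hamiltonian circle action after taking the product with any closed symplectic manifold. This answers a question of Li, Li and Wu. We also construct examples of every order.

The main new tool is a trace formula that averages moment maps and isotropy weights over $M$. No Floer theory is used, and nothing is assumed about $M$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and problems}

The standard source of finite order Hamiltonian diffeomorphisms is a Hamiltonian circle action, and K\k{e}dra asked whether there are others. Chiang and Kessler \cite{CK} constructed a homologically trivial symplectic involution $\iota_{CK}$ of
\[
X_{CK}=\CP^2\#6\ov\CP^2,\qquad [\w]=(1\,|\,\tfrac12,\tfrac14,\tfrac14,\tfrac14,\tfrac3{16},\tfrac18),
\]
which lies in no Hamiltonian circle action. Li, Li and Wu \cite{LLW} proved that $\iota_{CK}$ is Hamiltonian, as a consequence of their computation of symplectic Torelli groups. Non-extendable involutions of irrational ruled surfaces are studied in \cite{CK} and by Lindsay and Zhang \cite{LZ}.

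The proof that $\iota_{CK}$ does not extend uses Karshon's classification \cite{Ka} and positivity of intersections, and both are special to dimension four. This led to the following problem.

\begin{qes}[{\cite[Question 1.10]{LLW}}]\label{q:LLW}
Is there, for every symplectic manifold $M$, a Hamiltonian involution of $M\times X_{CK}$ which lies in no Hamiltonian circle action?
\end{qes}

It was suggested in \cite{LLW} that an answer would need a new Floer theoretic obstruction. The difficulty is the following. A connected group of automorphisms of a product of compact complex manifolds acts on each factor, by Blanchard's lemma \cite{Bl}. A Hamiltonian circle action on $M\times X$ need not preserve either projection, and no classification of such actions is available. Moreover, what prevents $\iota_{CK}$ from extending is an inequality between areas of spheres in $X_{CK}$. These areas may be arbitrarily small compared with the oscillation of the moment map along $M$.

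\subsection{Main results}

All symplectic manifolds in this paper are closed. We answer Question \ref{q:LLW} affirmatively.

\begin{thm}\label{t:CK}
For every closed symplectic manifold $M$, the Hamiltonian involution $\id_M\times\iota_{CK}$ of $M\times X_{CK}$ lies in no Hamiltonian circle action.
\end{thm}

This is a consequence of a general descent theorem. The \textbf{fixed point data} of a finite order symplectomorphism of a $4$-manifold consist of the list of its fixed components, each with its genus, its homology class and the eigenvalues on its normal bundle. As in \cite{LLW}, a symplectic rational surface is \textbf{positive} if $c_1\cdot[\w]>0$.

\begin{thm}\label{t:descent}
Let $(X,\w)$ be a closed connected symplectic $4$-manifold with $b_1=0$ and $b_2\ge3$, and let $g$ be a symplectomorphism of $X$ of finite order $n\ge2$. Suppose that $\id_M\times g$ lies in a Hamiltonian circle action on $M\times X$ for some closed symplectic manifold $M$. Then there are
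\begin{itemize}
\item a rational K\"ahler surface $(X',\w')$ with an effective holomorphic Hamiltonian circle action,
\item an element $g'$ of order $n$ in this circle, and
\item an isometry $\Phi:H_2(X;\ZZ)/\mathrm{torsion}\to H_2(X';\ZZ)$,
\end{itemize}
such that $\Phi$ matches the first Chern classes, the symplectic classes, and the fixed point data of $g$ and $g'$.

If $X$ is a positive rational surface, then $\Phi$ is induced by a symplectomorphism $X\to X'$.
\end{thm}

In particular, if a positive rational surface with $b_2\ge3$ has no Hamiltonian circle action, then none of its nontrivial periodic symplectomorphisms extends to one on a product.

\subsection{Further applications and remarks}

The phenomenon of Theorem \ref{t:CK} occurs in every order.

\begin{cor}\label{c:orders}
For every $n\ge2$ there are a positive symplectic form on $X=\CP^2\#(n+4)\ov\CP^2$ and a Hamiltonian diffeomorphism $g$ of order $n$ such that, for every closed symplectic manifold $M$, the map $\id_M\times g$ lies in no Hamiltonian circle action on $M\times X$.
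\end{cor}

Theorem \ref{t:descent} recovers $g$ only up to its fixed point data. We do not prove that $g$ is conjugate to $g'$, and so we stop short of the following cancellation statement.

\begin{qes}
In the situation of Theorem \ref{t:descent}, does $g$ itself lie in a Hamiltonian circle action on $X$?
\end{qes}

Several ingredients of the proof are classical. The Morse theory of moment maps is due to Frankel, Atiyah, Bott and Kirwan \cite{Fr,At,AB,Ki}. Regarding equivariant cohomology as a deformation of the cohomology ring goes back to Puppe \cite{Pu}, and the balance between positive and negative weights to Hattori \cite{Ha}. Evaluating an equivariant index at roots of unity of prime power order is a device of Petrie \cite{Pe}. The combinatorics of chains in Section \ref{s:recon} comes from \cite{OW,AH,Au,Ka}. The new part is the passage from $M\times X$ to four-dimensional data in Sections \ref{s:product}--\ref{s:heights}.

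\subsection{Outline of the paper}

In Section \ref{s:product} we show that $H^2(X)$ generates a subalgebra of $H^*_{S^1}(M\times X)$ which deforms $H^*(X)$. Its points, called vertices, will be the fixed components of the action on $X'$. The height of a vertex is the mean of the moment map over the fixed components lying above it, and a trace formula relates the heights to $[\w]$.

Section \ref{s:weights} attaches two weights to each vertex. The delicate case is a sphere $Z$ fixed by $g$ which carries two vertices, since these need not correspond to submanifolds of $M\times Z$. We prove one inequality for each divisor of a certain integer $w$, and show that their sum, weighted by Euler's function, is an equality.

Section \ref{s:heights} proves that the heights satisfy the inequalities of a genuine moment map. Section \ref{s:recon} constructs $X'$ and proves Theorem \ref{t:descent}. The applications are proved in Section \ref{s:apps}.

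\section{The equivariant cohomology of a product}\label{s:product}

Cohomology has real coefficients unless stated otherwise, and $b(F)$ denotes the total Betti number of $F$.

\subsection{Morse theory of the moment map}

Let the circle act on a closed, possibly disconnected, symplectic manifold $N$ with moment map $H$. Near a fixed point with weights $k_j$ we normalize $H=\mathrm{const}+\pi\sum k_j|z_j|^2$. Let $u\in H^2(BS^1;\ZZ)$ be the Chern class of the representation of weight $1$, and let $N^{(k)}$ be the fixed set of $\ZZ_k\subset S^1$.

The letter $F$ always denotes a component of the fixed set of the circle. Let $\lambda^\pm(F)$ be the numbers of positive and negative weights at $F$. Let $e^\pm_F\in H^*(F)[u]$ be the equivariant Euler classes of the corresponding subbundles, and let $\sigma(F)$ be the sum of the weights. For $\alpha\in H^2_{S^1}(N)$, let $\alpha(F)$ be the coefficient of $u$ in $\alpha|_F$. The symplectic class has a lift with values $-H(F)$, and $c_1(N)$ has a lift with values $\sigma(F)$.

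We use the following standard facts. See \cite{Fr,At,AB,Ki} for the first three and \cite{HL} for the last.
\begin{enumerate}[(M1)]
\item $H^*_{S^1}(N)$ is free over $\RR[u]$, and its reduction modulo $u$ is $H^*(N)$. Restriction to $\bigoplus_FH^*(F)[u]$ is injective, and is bijective after inverting $u$.
\item Let $W_c$, respectively $W_c^+$, consist of the classes vanishing on all $F$ with $H(F)<c$, respectively $H(F)\le c$. Restriction gives an isomorphism
\[
W_c/W_c^+\cong\bigoplus_{H(F)=c}e_F^-H^*(F)[u].
\]
The same holds for $-H$ with $e_F^+$ in place of $e_F^-$.
\item If $N$ is connected, exactly one $F$ has no positive weight. It is the set where $H$ is maximal.
\item Every complex line bundle on $N$, and every class in $K(N)$, has an equivariant lift.
\end{enumerate}
The image of a class under (M2) is its \textbf{leading term}. Lifting homogeneous bases of the modules $W_c/W_c^+$ gives a basis of $H^*_{S^1}(N)$, which we call \textbf{adapted}. We also use that the weights of an equivariant line bundle at fixed points in one component of $N^{(k)}$ are congruent modulo $k$.

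Let $d_k(F)$ be the value of $\lambda^-(F)-\lambda^+(F)$ computed in $N^{(k)}$, that is, counting only the weights divisible by $k$. Since $j=\sum_{k\mid j}\varphi(k)$ for Euler's function $\varphi$,
\begin{equation}\label{e:euler}
\sigma(F)=-\sum_{k\ge1}\varphi(k)\,d_k(F).
\end{equation}

\begin{lma}\label{l:balance}
The sum of $b(F)d_k(F)$ over all $F$ in a component of $N^{(k)}$ is zero. Hence $\sum_Fb(F)\sigma(F)=0$.
\end{lma}

\begin{proof}
Compute the Poincar\'e polynomial of the component from $H$ and from $-H$ using (M2), and compare the derivatives at $1$. Then use \eqref{e:euler}.
\end{proof}

\begin{lma}\label{l:degree}
Let $U$ be a set of fixed components and put $b_U=\sum_{F\in U}b(F)$. Suppose that some $\xi\in H^2_{S^1}(N)$ restricts to $u$ on each $F\in U$ and to $0$ on each $F\notin U$. Then
\[
\sum_{F\in U}b(F)\,d_1(F)\le b_U .
\]
If equality holds, then for $F\in U$ every element of $e_F^-H^*(F)[u]$ is the leading term of a class which vanishes on all fixed components outside $U$.
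\end{lma}

\begin{proof}
For a graded free $\RR[u]$-module $T$ of finite rank, let $\deg T$ be the sum of the degrees of a homogeneous basis. It is additive in short exact sequences, and it strictly increases on passing to a proper graded submodule of the same rank.

Put $T_0=\bigoplus_{F\in U}H^*(F)[u]$. Let $T\subset T_0$ be the image of $H^*_{S^1}(N)$, and let $S\subset T$ be the image of the classes vanishing on all $F\notin U$. All three modules have rank $b_U$.

Filter $S$ by the lowest level on which an element is nonzero. By (M2) the successive quotients lie in the sums of the $e_F^-H^*(F)[u]$ with $F\in U$. Hence
\[
\deg S\ge\deg T_0+2\sum_{F\in U}b(F)\lambda^-(F),
\]
and equality gives the last assertion. Filter $T$ by the highest level on which an element is nonzero. By (M2) for $-H$ the quotients contain the sums of the $e_F^+H^*(F)[u]$. Hence
\[
\deg T\le\deg T_0+2\sum_{F\in U}b(F)\lambda^+(F).
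\]
Multiplication by $\xi$ shows that $uT\subset S$, so $\deg S\le\deg T+2b_U$. The three inequalities give the lemma.
\end{proof}

\subsection{The subalgebra $A$ and its vertices}

From here through Section \ref{s:recon} we are in the situation of Theorem \ref{t:descent}. We may assume that $M$ is connected and that the action on $P=M\times X$ is effective. Write
\[
R=H^*_{S^1}(P),\qquad b=b(M),\qquad \Lambda=H_2(X;\ZZ)/\mathrm{torsion}.
\]
We regard $H^*(M)$ and $H^*(X)$ as subrings of $H^*(P)$, and write $\pt\in H^4(X)$ for the class of a point. Since $b_1(X)=0$, we have $H^2(P)=H^2(M)\oplus H^2(X)$.

Let $A^2\subset R^2$ be the preimage of $H^2(X)$, and let $A\subset R$ be the subalgebra it generates. Note that $u\in A^2$. A lift of $x\in H^2(X)$ to $A^2$ is written $\wt x$.

\begin{lma}\label{l:subalgebra}
$A$ is free over $\RR[u]$ with $A/uA=H^*(X)$. Homogeneous lifts of a basis of $H^*(M)$ form a basis of $R$ over $A$.
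\end{lma}

\begin{proof}
Let $x,y\in H^2(X)$ be nonzero with $x\cdot y=0$. Then $\wt x\wt y=u\,z(x,y)$ for some $z(x,y)\in R^2$. Let $m(x,y)$ be the $H^2(M)$-component of the reduction of $z(x,y)$. Since $b_2(X)\ge3$, there is $y'\in x^\perp$ independent of $y$. We have $z(x,y)\wt y'=z(x,y')\wt y$, and so
\[
m(x,y)\otimes y'=m(x,y')\otimes y\quad\text{in }H^2(M)\otimes H^2(X).
\]
Thus $m(x,y)=0$, which means that $\wt x\wt y\in uA^2$.

Take an orthogonal basis $x_i$ of $H^2(X)$ with $x_i^2=\pm\pt$. For $i\ne j$, the class $x_i+x_j$ is orthogonal either to $x_i-x_j$ or to itself. It follows that $A^4=uA^2+\RR\wt x_i^2$ for each $i$. Also $\wt x_j\wt x_i^2\in uA^4$ for $i\ne j$, so $A^6=uA^4$. Hence $A$ is generated over $\RR[u]$ by $1$, the $\wt x_i$ and $\wt x_1^2$, which reduce to a basis of $H^*(X)$. Both claims now follow from (M1) and the K\"unneth formula.
\end{proof}

Put $\ov A=A/(u-1)$ and $\ov R=R/(u-1)=\bigoplus_FH^*(F)$. Then $\ov R$ is free of rank $b$ over $\ov A$, and $A^{2j}\to\ov A$ is bijective for $j\ge2$. An element $\wt x$ acts on $H^*(F)$ as the scalar $\wt x(F)$ plus a nilpotent operator.

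\begin{dfn}
A \textbf{vertex} is a functional $v:A^2\to\RR$ of the form $\wt x\mapsto\wt x(F)$. In this case we say that $F$ lies \textbf{over} $v$, and write $F\to v$.
\end{dfn}

The local factors $\ov A_v$ of $\ov A$ are indexed by the vertices, and $\ov R_v=\bigoplus_{F\to v}H^*(F)$ is free of rank $b$ over $\ov A_v$. Every direct summand of $\ov R_v$ is free over $\ov A_v$, because this ring is local. Put $\ell_v=\dim\ov A_v$.

A difference of vertices $v-v'$ vanishes on $u$, so it is an element of $H_2(X;\RR)$. By (M4) it lies in $\Lambda$. We write $v\equiv v'\pmod k$ if $v-v'\in k\Lambda$. This holds whenever one component of $P^{(k)}$ contains fixed components over both $v$ and $v'$.

\begin{lma}\label{l:point}
Let $S_v=\{\alpha\in R:\wt x\alpha=v(\wt x)u\alpha\text{ for all }\wt x\in A^2\}$.
\begin{enumerate}[(1)]
\item $S_v$ contains a unique lift $\pi_v\in R^4$ of $\pt$. We have $\pi_v\in A^4$ and $S_v=\pi_vR$. Reduction identifies $S_v/uS_v$ with $V=H^*(M)\otimes\pt$.
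\item Let $e_v\in\RR$ be the image of $\pi_v$ in the residue field of $\ov A_v$. For distinct vertices $v,v',v''$,
\[
(v-v')\cdot(v-v'')=e_v,\qquad (v-v')^2=e_v+e_{v'}.
\]
\end{enumerate}
\end{lma}

\begin{proof}
The module $S_v\cap A$ is nonzero because $\ov A_v$ has a socle, and it is closed under division by $u$. Its reduction is annihilated by $H^2(X)$, so it equals $\RR\,\pt$. Thus $S_v\cap A=\RR[u]\pi_v$ for a lift $\pi_v$ of $\pt$, and (1) follows from Lemma \ref{l:subalgebra}.

Put $\wt y=(\pi_v-\pi_{v'})/u\in A^2$. Then $\wt x\wt y=v(\wt x)\pi_v-v'(\wt x)\pi_{v'}$, so $y$ is Poincar\'e dual to $v-v'$. The values of $\wt y$ at $v,v',v''$ are $e_v,-e_{v'},0$. This gives (2).
\end{proof}

\subsection{The trace formula}

For a function $f$ of the fixed components, define its mean over $v$ by
\[
\langle f\rangle_v=\frac1{b\,\ell_v}\sum_{F\to v}b(F)f(F).
\]
The \textbf{height} of $v$ is $h(v)=\langle H\rangle_v$.

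\begin{lma}\label{l:trace}
There are lifts $\wt a,\wt c\in A^2$ of $[\w]$ and $c_1(X)$ such that $v(\wt a)=-h(v)$ and $v(\wt c)=\langle\sigma\rangle_v$ for all vertices $v$.
\end{lma}

\begin{proof}
Let $\wt m\in R^2$ lift a class $m\in H^2(M)$. Multiplication by $\wt m$ is an endomorphism of degree $2$ of the graded free $A$-module $R$, so its trace lies in $A^2$. Modulo $u$ this is the trace of the nilpotent operator $m$ on $H^*(M)$, which is zero. The trace is therefore $\kappa u$ for a real number $\kappa$.

It follows that the real trace of $\wt m$ on $\ov R_v$ is $\ell_v\kappa$. It is also equal to $\sum_{F\to v}b(F)\wt m(F)$. So the mean of $\wt m(F)$ over $v$ does not depend on $v$. Now write each of the equivariant symplectic and first Chern classes of $P$ as $\wt x+\wt m$, and absorb this constant into $\wt x$.
\end{proof}

\section{Weights at the vertices}\label{s:weights}

\subsection{The fixed components of $g$}

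Let $\zeta\in S^1$ be the primitive $n$-th root of unity acting as $\id\times g$. For a fixed component $Z$ of $g$, put $P_Z=M\times Z$. These submanifolds are symplectic and invariant, and together they contain every $F$. Let $\tau_Z\in R$ be the equivariant Poincar\'e dual of $P_Z$.

Applying (M1) to $P$ and to the $P_Z$ gives $\sum_Zb(Z)=b(X)=\chi(X)$. The map $g$ acts trivially on homology because $\id\times g$ does, so the Lefschetz formula gives $\sum_Z\chi(Z)=\chi(X)$. Therefore each $Z$ is a point or a sphere.

\begin{lma}\label{l:types}
For each vertex $v$, all $F\to v$ lie in one $P_Z$. We then say that $v$ belongs to $Z$. There are three possibilities.
\begin{enumerate}[(1)]
\item $Z$ is a point. It has one vertex $v$, and $\ell_v=1$. The normal bundle of $P_Z$ has equivariant Chern class $(1+\alpha u)(1+\beta u)$ for nonzero integers $\alpha,\beta$, and $e_v=\alpha\beta$.
\item $Z$ is a sphere with two vertices $v^-,v^+$, each with $\ell=1$, and $v^--v^+=w[Z]$ for an integer $w>0$. The normal bundle of $P_Z$ has a constant weight $\mu^\pm\ne0$ over $v^\pm$. We have $\mu^--\mu^+=wZ^2$ and $e_{v^\pm}=\mp w\mu^\pm$.
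\item $Z$ is a sphere with one vertex $v$, and $\ov A_v\cong H^*(Z)$. The normal bundle of $P_Z$ has a constant weight $\mu\neq0$, and $e_v=0$.
\end{enumerate}
\end{lma}

\begin{proof}
The space $\ov R_Z=\bigoplus_{F\subset P_Z}H^*(F)$ is a direct summand of the $\ov A$-module $\ov R$.

Let $Z$ be a point. Each $\wt x$ restricts to a multiple of $u$ on $P_Z$. So $\ov R_Z$ is a summand of a single $\ov R_v$, and the maximal ideal of $\ov A_v$ acts on it by zero. As it is free, $\ell_v=1$. Then $\ov R_Z=\ov R_v$, since both have dimension $b$. Lemma \ref{l:point} gives $\tau_Z=\pi_v$, so the normal bundle has $c_2=e_vu^2$. Its $c_1$ is a multiple of $u$ because it vanishes non-equivariantly. Evaluating at one fixed point gives (1).

Let $Z$ be a sphere. Choose $x,y\in H^2(X)$ with $x\cdot Z=1$, $y\cdot Z=0$ and $y^2\ne0$. This is possible as $b_2(X)\ge3$. On $P_Z$ the space $A^2$ restricts to the span of $u$ and $\wt x$, and $\wt y$ restricts to a multiple of $u$. Since $A^4=uA^2+\RR\wt y^2$, the restriction of $\wt x$ satisfies a monic homogeneous quadratic equation. Evaluation at a fixed point gives a real root. So we may choose the lift $\wt x$ such that
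\begin{equation}\label{e:quadratic}
\wt x(\wt x+wu)=0\quad\text{on }P_Z,\qquad w\ge0 .
\end{equation}
By (M1) and the K\"unneth formula, $H^*_{S^1}(P_Z)$ is free of rank $b$ over $\RR[u,\wt x]/(\wt x(\wt x+wu))$. Up to a multiple of $u$, the class $\wt x|_{P_Z}$ is the Chern class of an equivariant lift $L$ of the degree one line bundle on $Z$. Hence $w\in\ZZ$, and we can normalize $L$ to have weights $0$ and $-w$.

If $w>0$, then $\ov R_Z$ is the sum of two eigenspaces of dimension $b$, and the argument for a point applies to each. Name the vertices so that $v^-(\wt x)=0$ and $v^+(\wt x)=-w$. If $w=0$, then $\ov A$ acts on $\ov R_Z$ through $\RR[\wt x]/(\wt x^2)$. This is a free module over a single $\ov A_v$, so $\ov A_v=\RR[\wt x]/(\wt x^2)$ and $\ov R_Z=\ov R_v$.

Finally $\tau_Z\in A^2$, and its value at a vertex belonging to $Z$ is the normal weight. By uniqueness in Lemma \ref{l:point}, $\pi_{v^-}=\tau_Z(\wt x+wu)$ and $\pi_{v^+}=\tau_Z\wt x$ in case (2), while $\pi_v=\tau_Z\wt x$ in case (3). The formulas for $e_v$ follow.
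\end{proof}

\begin{dfn}
The \textbf{weights} of a vertex are $(\alpha,\beta)$ in case (1), $(w,\mu^-)$ for $v^-$ and $(-w,\mu^+)$ for $v^+$ in case (2), and $(0,\mu)$ in case (3). The weights $\pm w$ and $0$ are \textbf{tangential}, and the others are \textbf{normal}. We call $v^-$ and $v^+$ the lower and upper \textbf{poles} of $Z$. A vertex is \textbf{fat} in case (3) and \textbf{thin} otherwise.
\end{dfn}

In all cases $e_v$ is the product of the weights. There are at least three vertices, since $\sum\ell_v=b_2(X)+2\ge5$.

The algebra $\ov A$ is now a sum of one copy of $\RR$ for each thin vertex and one copy of $H^*(Z)$ for each fat vertex. The class $\wt x$ has components $v(\wt x)$ and $v(\wt x)+x|_Z$, respectively. Define $I:\ov A\to\RR$ by
\begin{equation}\label{e:loc}
I(f)=\sum_{v\text{ thin}}\frac{f_v}{e_v}+\sum_{v\text{ fat}}\int_Z\frac{f_v}{\mu+PD[Z]|_Z}.
\end{equation}

\begin{lma}\label{l:loc}
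$A^2$ maps isomorphically onto $\ker I$, and $I(\wt x\wt y)=x\cdot y$.
\end{lma}

\begin{proof}
Reduction modulo $u$ is a functional on $A^4\cong\ov A$ with kernel $uA^2$. It takes the value $1$ on each $\pi_v$, and the value $0$ on $u\tau_Z$ for each sphere $Z$ with a fat vertex. These elements span $\ov A$, and $I$ takes the same values on them.
\end{proof}

\subsection{The two poles of a sphere}

If $P_Z$ fibered equivariantly over $Z$, the following statement would be clear. We have no such fibration, and we use an equality case instead.

\begin{prp}\label{p:poles}
Let $Z$ be a sphere with poles $v^\pm$, and consider the circle action on $N=P_Z$.
\begin{enumerate}[(1)]
\item The mean over $v^\pm$ of the sum of the weights of $N$ is $\mp w$.
\item For $F\to v^+$, every element of $e_F^-H^*(F)[u]$ is the leading term of a class in $H^*_{S^1}(N)$ vanishing over $v^-$. Here $e_F^-$ is computed in $N$.
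\item The maximum of $H|_N$ lies over $v^+$.
\end{enumerate}
\end{prp}

\begin{proof}
By Lemma \ref{l:trace}, the mean sums of weights in $P$ over $v^-$ and $v^+$ differ by $w\,c_1(X)\cdot Z=w(2+Z^2)$. The normal weights account for $wZ^2$, so the means in $N$ differ by $2w$. They add up to zero by Lemma \ref{l:balance}. This proves (1).

Put $m_k=\sum_{F\to v^+}b(F)d_k(F)$, computed in $N$. By (1) and \eqref{e:euler},
\[
\sum_k\varphi(k)\,m_k=w\,b=\sum_{k\mid w}\varphi(k)\,b .
\]
Suppose $k\nmid w$. The weights of $L$ show that no component of $N^{(k)}$ contains fixed components over both poles. So $m_k=0$ by Lemma \ref{l:balance}.

Suppose $k\mid w$. By \eqref{e:quadratic}, the class $-\wt x/w$ restricts to $u$ over $v^+$ and to $0$ over $v^-$. Lemma \ref{l:degree} applied to $N^{(k)}$ gives $m_k\le b$.

The displayed equation now forces $m_k=b$ for every $k\mid w$. In particular $m_1=b$, and (2) is the equality case of Lemma \ref{l:degree}.

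By (2), the classes vanishing over $v^-$ are spanned by the part of an adapted basis whose leading terms lie over $v^+$. One such class is $\wt x$ times a lift of the top class of $M$, and it reduces to the top class of $N$. So one of these basis elements has degree $\dim N$. We may take its leading term to be $e_F^-f$ with $F\to v^+$ and $f\in H^*(F)$. Then $\lambda^+(F)=0$ in $N$, and (3) follows from (M3).
\end{proof}

\begin{cor}\label{c:c1}
For every vertex $v$, the number $v(\wt c)$ is the sum of the two weights of $v$.
\end{cor}

\begin{proof}
Combine Lemma \ref{l:trace} with Proposition \ref{p:poles}(1) if $v$ is a pole, and with Lemma \ref{l:balance} for $P_Z$ otherwise.
\end{proof}

\subsection{The common divisor of the weights}

\begin{prp}\label{p:gcd}
The greatest common divisor $\delta$ of the two weights of a vertex is the same for all vertices. All vertices are congruent modulo $\delta$.
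\end{prp}

\begin{proof}
Let $k>1$ be a power of a prime $p$, and suppose that $k$ divides both weights of a vertex $v$ belonging to $Z$. It suffices to prove that all vertices are congruent modulo $k$ and that $k$ divides all their weights.

We first show that $\pt$ restricts nontrivially to $P^{(k)}$. Let $i:P_Z\to P$ be the inclusion. Define $\theta\in K_{S^1}(P)$ to be $i_!(1)$ if $Z$ is a point, and $i_!(1-L^{-1})$ if $Z$ is a sphere. Its ordinary Chern character is $\pt$. By (M4), the pullback of the $K$-theory class of a point of $M$ has a lift $\eta\in K_{S^1}(P)$. Use an invariant compatible almost complex structure to define the equivariant index
\[
f(t)=\operatorname{ind}(\theta\eta)\in\ZZ[t,t^{-1}].
\]
Then $f(1)=1$. The $k$-th cyclotomic polynomial takes the value $p$ at $1$, so it does not divide $f$. Hence $f(\rho)\ne0$ for a primitive $k$-th root of unity $\rho$. By the localization theorem \cite{AS}, the Chern character of $\theta|_{P^{(k)}}$ twisted by $\rho$ is nonzero.

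If $v$ is a pole, then $k$ also divides both weights of the other pole, by Lemma \ref{l:types}. Each component of $P_Z^{(k)}$ contains a fixed point of the circle. So along $P_Z^{(k)}$ the group $\ZZ_k$ acts trivially on the normal bundle of $P_Z$, and also on $L$ when $Z$ is a sphere. Thus $P^{(k)}$ is transverse to $P_Z$, and $\theta|_{P^{(k)}}$ is represented by bundles on which $\ZZ_k$ acts trivially. Its twisted Chern character is then its ordinary one, and $\pt|_{P^{(k)}}\ne0$.

Choose a component $N$ of $P^{(k)}$ with $\pt|_N\ne0$. For any vertex $v'$ we have $\pi_{v'}|_N\ne0$, so $N$ contains a fixed component over $v'$ by (M1). Hence all vertices are congruent modulo $k$.

By Corollary \ref{c:c1}, the sum of the weights of $v'$ is congruent to that of $v$, so it is divisible by $k$. By Lemma \ref{l:point}(2), their product is divisible by $k^2$. The weights of $v'$ divided by $k$ are thus rational roots of a monic integer polynomial, and hence integers.
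\end{proof}

\section{Inequalities between the heights}\label{s:heights}

For a vertex $v$ and $c\in\RR$, put
\[
n_v(c)=\frac1{\ell_v}\sum_{F\to v,\ H(F)\ge c}b(F).
\]
This function decreases from $b$ to $0$, and
\begin{equation}\label{e:integral}
h(v)-h(v')=\frac1b\int_\RR\big(n_v(c)-n_{v'}(c)\big)\,dc .
\end{equation}

\subsection{The extremal vertices}

A vertex is a \textbf{top} if it has no positive weight, a \textbf{bottom} if it has no negative weight, and \textbf{interior} otherwise. Interior vertices are thin.

\begin{prp}\label{p:extremal}
There is exactly one top and exactly one bottom. The top is strictly higher, and the bottom strictly lower, than every other vertex.
\end{prp}

\begin{proof}
We treat tops; for bottoms, reverse the action. The maximum of $H$ lies over a vertex whose normal weights are negative. This vertex is not a lower pole, by Proposition \ref{p:poles}(3). So it is a top.

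Let $\ov W_c\subset H^*(P)$ be the reduction of $W_c$. For any vertex $v'$, the module $S_{v'}\cap W_c$ has rank $n_{v'}(c)$. This follows from (M1), since each $H^*(F)$ with $F\to v'$ is free over $\ov A_{v'}$, whose socle is one-dimensional. This module is closed under division by $u$, so its reduction has the same dimension. Therefore
\begin{equation}\label{e:lower}
n_{v'}(c)\le\dim(V\cap\ov W_c).
\end{equation}

We claim that equality holds when the vertex is a top $v$, belonging to $Z$. It suffices to find $b$ elements of $S_v$ which are part of an adapted basis of $R$. Indeed, they then form a basis of $S_v$, and $V\cap\ov W_c$ is spanned by the reductions of those lying in $W_c$.

Let $i:P_Z\to P$ be the inclusion. For $F\to v$ the normal weights of $P_Z$ are negative, so $i_*$ converts a leading term $e_F^-f$ in $P_Z$ into the leading term $e_F^-f$ in $P$. We apply $i_*$ to the following classes.
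\begin{itemize}
\item If $Z$ is a point, take an adapted basis of $H^*_{S^1}(P_Z)$.
\item If $v$ is a pole, it is the upper one. Take the classes of Proposition \ref{p:poles}(2), with $f$ running over bases of the $H^*(F)$.
\item If $v$ is fat, take $\wt x$ as in \eqref{e:quadratic}. Each $H^*(F)$ is free over $\RR[x]/(x^2)$. Take $\wt x$ times classes with leading terms $e^-_Ff$, where $f$ runs over homogeneous bases of these free modules.
\end{itemize}
In each case we obtain $b$ elements of $S_v$ whose leading terms extend to bases of the modules $W_c/W_c^+$. This proves the claim.

So $n_{v'}\le n_v$ for every top $v$ and every vertex $v'$. Evaluating at $c=\max H$ and using (M3), we see that the maximum lies over $v$. Hence the top is unique. For $v'\ne v$ we have $n_{v'}(c)=0<n_v(c)$ when $c$ is just below $\max H$. Now \eqref{e:integral} gives $h(v)>h(v')$.
\end{proof}

\subsection{The edges}

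\begin{prp}\label{p:edges}
Let $v$ be a thin vertex with weights $(k,k')$, where $|k|>\delta$. There is exactly one other vertex $v'\equiv v\pmod k$. It is thin, its weights are $(-k,k'')$ with $k''\equiv k'\pmod k$, and $h(v')-h(v)$ is nonzero and has the sign of $k$.
\end{prp}

We say that $v$ and $v'$ are joined by an \textbf{edge} of weight $|k|$.

\begin{proof}
Since $|k|>\delta$, we have $k\nmid k'$, so $k^2\nmid e_v$. By Lemma \ref{l:point}(2), at most one other vertex is congruent to $v$ modulo $k$, and such a vertex is thin. We first prove the following weaker statement.
\begin{itemize}
\item[$(*)$] The vertex $v'$ exists, one of its weights is divisible by $k$, and $h(v')-h(v)$ is nonzero and has the sign of $k$.
\end{itemize}
Reversing the action if necessary, assume $k>0$. Let $v$ belong to $Z$. If $k$ is tangential, then $v'$ is the other pole, and $h(v')-h(v)=k\,\w(Z)>0$ by Lemma \ref{l:trace}. So assume that $k$ is normal.

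Let $D$ be the union of the components of $P_Z^{(k)}$ containing some $F\to v$. All fixed components in $D$ lie over $v$; for a pole this holds because $k\nmid w$. Let $N$ be the union of the components of $P^{(k)}$ meeting $D$. Then $j:D\to N$ has real codimension two.

The normal bundle of $D$ in $N$ has equivariant Euler class exactly $ku$ on each $F\subset D$. For a pole, this class is $\tau_Z|_F$, and $\ell_v=1$. For a point, the two weight bundles on $F$ have classes $ku+y$ and $k'u+y'$. Their sum is $(k+k')u$ and their product is $kk'u^2$, by Lemma \ref{l:types}. As $k\ne k'$, we get $y=y'=0$.

The normal weight is positive, so $e_F^-$ is the same in $D$ and in $N$. By (M2) we can choose $b$ homogeneous classes $\alpha_i\in W_{c_i}(N)$, with leading terms supported on $D$, whose restrictions form an adapted basis of $H^*_{S^1}(D)$. Let $T$ be their span over $\RR[u]$.

We claim that no nonzero $\alpha\in T$ vanishes on all fixed components outside $D$. For such an $\alpha$ we would have $ku\,\alpha=j_*(\alpha|_D)$, since both sides agree on every $F$. The map $j_*$ sends a basis adapted to $-H$ to part of a basis adapted to $-H$, again because the normal weight is positive. So $j_*$ is injective modulo $u$. It follows that $u$ divides $\alpha|_D$, and hence that $\alpha\in uT$. Repeating the argument with $\alpha/u$ gives $\alpha=0$.

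There are $n_v(c)$ classes $\alpha_i$ with $c_i\ge c$. Their restrictions to the fixed components outside $D$ are linearly independent, and vanish at levels $\le c$. Therefore
\[
n_v(c)\le\sum_{F\subset N\setminus D,\ H(F)>c}b(F).
\]
Each $F$ in this sum lies over a vertex which is different from $v$ and congruent to it modulo $k$. So $v'$ exists, and the inequality gives $h(v')>h(v)$ by \eqref{e:integral}.

Suppose that no weight of $v'$ is divisible by $k$, and let $v'$ belong to $Z'$. A component of $P^{(k)}$ containing some $F\to v'$ then lies inside $P_{Z'}$, and it contains no fixed component over any other vertex. This is impossible for a component of $N$. So $(*)$ holds.

To finish, let $k_1$ be a weight of $v'$ divisible by $k$, and apply $(*)$ to $(v',k_1)$. The resulting vertex is congruent to $v$ modulo $k$ and differs from $v'$, so it is $v$. Thus $k_1$ divides a weight of $v$, which must be $k$. Comparing heights gives $k_1=-k$. Finally $(v-v')/k\in\Lambda$ has square $(k'-k'')/k$, by Lemma \ref{l:point}(2). Hence $k''\equiv k'\pmod k$.
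\end{proof}

\section{Reconstruction of the circle action}\label{s:recon}

\subsection{A $\CC^*$-surface with prescribed weights}

Replace $u$ by $\delta u$. This divides all vertices, heights and weights by $\delta$, and it preserves Lemma \ref{l:loc}. We keep the same notation. Now the two weights of a thin vertex are coprime, and a fat vertex has normal weight $\pm1$. Every weight of absolute value at least $2$ belongs to an edge. By Propositions \ref{p:gcd} and \ref{p:edges}, differences of vertices still lie in $\Lambda$, and the ends of an edge of weight $k$ are congruent modulo $k$.

\begin{prp}\label{p:surface}
There is a smooth projective rational surface $X'$ with an effective $\CC^*$-action whose fixed components correspond to the vertices, such that:
\begin{enumerate}[(1)]
\item thin vertices correspond to isolated fixed points with the same weights;
\item fat vertices correspond to fixed spheres with the same normal weight and with self-intersection $Z^2$;
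\item edges of weight $k$ correspond to the orbits with stabilizer $\ZZ_k$, $k\ge2$;
\item no free orbit joins two interior fixed points.
\end{enumerate}
\end{prp}

\begin{proof}
We first modify the graph so that the bottom becomes fat. Suppose the bottom is thin with weights $(p,q)$, where $p<q$. Replace it by a bottom with weights $(p,q-p)$ and an interior vertex with weights $(q,p-q)$. Join these by an edge if $q-p\ge2$. The old edges of weights $p$ and $q$, if present, are attached to the first and the second vertex, respectively. Repeat until the bottom has weights $(1,1)$, and then replace it by a fat vertex of self-intersection $-1$. Treat the top in the same way.

These steps preserve coprimality and the congruences between weights in Proposition \ref{p:edges}. They also preserve the equation $I(1)=0$ of Lemma \ref{l:loc}, because
\[
\frac1{pq}=\frac1{p(q-p)}-\frac1{q(q-p)}
\]
and a fat vertex contributes $-Z^2$ to $I(1)$.

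Heights increase along edges, and the modifications create no cycle of interior vertices. So the interior vertices form disjoint chains, say $s$ of them. A chain is described by a sequence $1=k_0,k_1,\dots,k_m=1$, where the $i$-th vertex has weights $(-k_{i-1},k_i)$. Consecutive entries are coprime. For $0<i<m$ we have $k_i\ge2$ and $k_i\mid k_{i-1}+k_{i+1}$.

If $m>1$, a largest entry exceeds both its neighbors, so it equals their sum. Deleting it gives a sequence of the same kind. Hence every sequence is obtained from $(1,1)$ by repeatedly inserting the sum of two neighbors. In particular $\sum_i1/(k_{i-1}k_i)=1$. The equation $I(1)=0$ then says that the self-intersections of the two fat vertices add up to $-s$.

Take a Hirzebruch surface with a fiberwise $\CC^*$-action whose lower fixed section has the self-intersection of the bottom. Blow up $s$ distinct points of the upper section. Then blow up nodes of the $s$ reducible fibers, following the insertions above. The resulting surface satisfies (1)--(4) for the modified graph.

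It remains to undo the modifications in reverse order. A fat vertex that we introduced is a fixed $(-1)$-sphere, and we contract it. Suppose next that the current bottom has weights $(p,q-p)$ and was introduced together with a vertex of weights $(q,p-q)$. The orbit descending from that vertex ends at the bottom, by (3) if $q-p\ge2$ and by (4) if $q-p=1$. Its closure is smooth: near the bottom it is a coordinate axis in the first case, and a graph $z_2=cz_1^p$ in the second. Its normal weights are $p$ and $q$, so its self-intersection is $(p-q)/(q-p)=-1$.

Contracting this curve produces a fixed point with weights $(p,q)$. Properties (1)--(4) persist for the previous graph. The top is handled in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{t:descent}}

Let $X'$ be as in Proposition \ref{p:surface}. Restriction to the fixed set identifies $H^*_{S^1}(X')/(u-1)$ with $\ov A$. By the localization formula \cite{AB}, integration over $X'$ is the functional $I$. So $H^2_{S^1}(X')$ lies in $\ker I$, and it equals $\ker I$ by dimension. Lemma \ref{l:loc} now gives an isomorphism $A^2\cong H^2_{S^1}(X')$. Dividing by the multiples of $u$ and dualizing, we obtain an isometry
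\[
\Phi:H_2(X;\RR)\to H_2(X';\RR).
\]
It matches the first Chern classes, by Corollary \ref{c:c1} and the adjunction formula on the spheres with fat vertices. Let $a'\in H^2(X';\RR)$ correspond to $[\w]$.

An irreducible invariant curve in $X'$ is of one of two kinds.
\begin{itemize}
\item A fixed sphere has class $\Phi[Z]$, on which $a'$ takes the value $\w(Z)>0$.
\item The closure of an orbit with stabilizer of order $k\ge1$, rising from $v$ to $v'$, has class $\Phi(v-v')/k$. By Lemma \ref{l:trace}, $a'$ takes the value $(h(v')-h(v))/k$ on it. This is positive by Proposition \ref{p:edges} if $k\ge2$, and by Proposition \ref{p:extremal} and property (4) if $k=1$.
\end{itemize}
Every effective divisor is linearly equivalent to an invariant effective divisor. So these finitely many classes generate both the cone of curves and $H_2(X';\ZZ)$. By Kleiman's criterion $a'$ is a K\"ahler class. Averaging gives an invariant K\"ahler form $\w'$, and the action is Hamiltonian since $X'$ is simply connected. The classes above lie in $\Phi(\Lambda)$, and both lattices are unimodular. Hence $\Phi(\Lambda)=H_2(X';\ZZ)$.

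Next we compare the fixed point data, using the weights before rescaling. The eigenvalues of $g$ on the normal bundle of $Z$ are $\zeta$ raised to the normal weights. So no normal weight is divisible by $n$. Every tangential weight is divisible by $n$, because $\zeta$ acts trivially on the connected manifold $P_Z$. The differential of $g$ at a fixed point has order $n$, so $\delta$ is prime to $n$.

Let $g'$ be the action of $\zeta^\delta$ on $X'$. It has order $n$. Its fixed components are the spheres of the fat vertices, the edges joining two poles of one sphere, and the remaining isolated fixed points. They have the same classes and eigenvalues as those of $g$.

Finally, let $X$ be a positive rational surface with canonical class $K$. Then $X'$ is positive as well. Call a class $D$ admissible if $D^2\ge K\cdot D$ and $\w(D)>0$. In that case $\w(K-D)<0$, so by wall crossing \cite{LL} and Taubes's theorem \cite{Ta}, $D$ is represented by a $J$-holomorphic curve for every compatible $J$. For generic $J$, every irreducible curve has an admissible class, and every exceptional class has an embedded representative.

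By positivity of intersections and adjunction, a class with $D^2=K\cdot D=-1$ is therefore exceptional exactly when it is admissible and is not a sum of two or more admissible classes. This condition is preserved by $\Phi$. So $\Phi$ carries the exceptional classes of a blow-down $X\to\CP^2$ to those of a blow-down $X'\to\CP^2$ with the same sizes. By the uniqueness of blow-ups \cite{Mc}, $\Phi$ is induced by a symplectomorphism.\qed

\section{Cyclic actions which extend on no product}\label{s:apps}

\subsection{A family of positive rational surfaces}

Let $L,E_1,\dots,E_{n+4}$ now denote the standard basis of $H_2(\CP^2\#(n+4)\ov\CP^2;\ZZ)$, and put $f=L-E_1$. We consider the classes
\begin{equation}\label{e:class}
[\w]=(\lambda+2\,|\,\lambda,1,1,1,\epsilon_1,\dots,\epsilon_n),\qquad\lambda\ge1,\quad n\ge2,
\end{equation}
where $\epsilon_1>\dots>\epsilon_n>0$ and
\begin{equation}\label{e:eps}
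\epsilon_1+\dots+\epsilon_{n-1}<1\le\epsilon_1+\dots+\epsilon_n,\qquad \epsilon_1\le\epsilon_{n-1}+\epsilon_n .
\end{equation}
Any decreasing sequence close to the constant $2/(2n-1)$ satisfies \eqref{e:eps}. These classes are reduced and positive.

We use two standard facts. For a reduced class, the last $E_i$ has minimal area among the exceptional classes. On a blow-up of $\CP^2$ at two or more points, every exceptional class of minimal area has an embedded $J$-holomorphic representative for every tame $J$ \cite[Lemma 1.2]{Pi}.

\begin{prp}\label{p:noaction}
Let $X'$ be a rational K\"ahler surface with standard canonical class and K\"ahler class \eqref{e:class}. There is no effective $\CC^*$-action on $X'$ for which $\ZZ_n$ fixes pointwise a sphere in the class $E_{n+3}-E_{n+4}$.
\end{prp}

\begin{proof}
Suppose there is such an action. By the facts above we can contract $E_{n+4},\dots,E_5$ in turn. The contractions are equivariant, and the pushforward of a K\"ahler class is K\"ahler.

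On the resulting surface, the classes $E_i$ and $f-E_i$ for $i=2,3,4$ have minimal area $1$, so they are represented by smooth curves. Thus $f$ defines a ruling with three singular fibers. The group $\CC^*$ fixes three points of the base, so it acts fiberwise. On this surface and on its equivariant blow-ups, each fiber is then a chain joining two fixed sections, and each component is rotated with weight equal to its multiplicity \cite{OW}. We call the fiber components of this surface, and their proper transforms, \emph{old}. They have multiplicity one.

Let $p_1,\dots,p_n$ be the centers of the blow-ups leading back to $X'$. All are fixed points. Let $C_i$ be the exceptional curve over $p_i$, or any of its proper transforms. Its multiplicity is the sum of the multiplicities of the fiber components through $p_i$. The sphere in the class $E_{n+3}-E_{n+4}$ is $C_{n-1}$. So $p_n\in C_{n-1}$, and $n$ divides the multiplicity of $C_{n-1}$.

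No $C_i$ contains two later centers, since its area in $X'$ would then be at most $\epsilon_1-\epsilon_{n-1}-\epsilon_n\le0$. If $C_i$ meets $C_j$ with $i<j$, then $p_j\in C_i$. Hence no center lies on two of the $C_i$.

By induction, the multiplicity of $C_i$ is at most $i+1$. Equality must hold for $i=n-1$, and this forces the following configuration. The point $p_1$ is the node of a singular fiber. One of the two old components $B$ of that fiber satisfies $p_i=C_{i-1}\cap B$ for $2\le i\le n-1$.

The point $p_n$ is one of the two fixed points of $C_{n-1}$. If $n\ge3$, one of these lies on $C_{n-2}$ and is excluded, so $p_n\in B$. If $n=2$, both lie on old components, and we take $B$ to be the one through $p_n$. In either case $B$ has area $1-\epsilon_1-\dots-\epsilon_n\le0$ in $X'$, a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{t:CK} and Corollary \ref{c:orders}}

\begin{proof}[Proof of Theorem \ref{t:CK}]
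After multiplication by $4$, the class of $X_{CK}$ is \eqref{e:class} with $n=2$, $\lambda=2$ and $(\epsilon_1,\epsilon_2)=(\frac34,\frac12)$. By its construction in \cite{CK}, $\iota_{CK}$ fixes pointwise a sphere in the class $E_5-E_6$. It is Hamiltonian by \cite[Corollary 1.8]{LLW}, and hence so is $\id_M\times\iota_{CK}$. If this involution lay in a Hamiltonian circle action, Theorem \ref{t:descent} would produce an action excluded by Proposition \ref{p:noaction}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:orders}]
We extend the construction of \cite{CK}. Start with the fiberwise $\CC^*$-action on $\CP^2\#\ov\CP^2$, and blow up three fixed points in distinct fibers. Let $p_1$ be the node of one singular fiber, and let $B$ be one of its components. Blow up $p_1$, and then $p_i=C_{i-1}\cap B$ for $2\le i\le n-1$.

The curve $C_{n-1}$ has multiplicity $n$, so $\ZZ_n$ fixes it pointwise. Blow up a general point of $C_{n-1}$. We obtain a surface $X$ with a homologically trivial automorphism $g$ of order $n$, which fixes pointwise a sphere in the class $E_{n+3}-E_{n+4}$.

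The class \eqref{e:class} is positive on every fiber component of $X$, because the $\epsilon_i$ decrease and $\epsilon_1+\dots+\epsilon_{n-1}<1$. Increasing $\lambda$ adds a multiple of $f$, so this class is K\"ahler for large $\lambda$. Average a K\"ahler form over $\ZZ_n$.

Since $\w(E_4-E_5)>0$, this reduced positive form is of type $\mathbb A$ in the sense of \cite{LLW}. By \cite[Theorem 1.5]{LLW}, every homologically trivial symplectomorphism of a positive rational surface of type $\mathbb A$ is symplectically isotopic to the identity. So $g$ is Hamiltonian. Theorem \ref{t:descent} and Proposition \ref{p:noaction} complete the proof.
\end{proof}

\end{document}
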